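# Complete reducibility for the quantum queer superalgebra from two odd traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Grantcharov, Jung, Kang and Kim that the category $\mathcal O_q^{\ge0}$ of $U_q(\mathfrak q(n))$-modules is semisimple. The anticommutator of two odd quantum traces is central, and its eigenvalue determines the highest weight. The usual Casimir argument then applies directly over $\mathbb C(q)$. We also give a short, independent proof of their classical limit theorem.

## 1. Introduction

Let $\mathbb F=\mathbb C(q)$, $z=q-q^{-1}$, $\mathfrak g=\mathfrak q(n)$ and $U=U_q(\mathfrak g)$. Modules are $\mathbb Z_2$-graded, and $\Pi$ is the parity change. The odd Cartan generators of $U$ are $k_{\bar1},\dots,k_{\bar n}$.

The category $\mathcal O_q^{\ge0}$ consists of the finite-dimensional weight modules $M$ whose weights lie in $\mathbb Z_{\ge0}^n$ and which satisfy $k_{\bar a}M_\mu=0$ whenever $\mu_a=0$.

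**Theorem A** (complete reducibility; [GJKK, Theorem 6.5]). *Every module in $\mathcal O_q^{\ge0}$ is completely reducible.*

Let $\mathbb A\subset\mathbb F$ be the local ring at $q=1$, with maximal ideal $z\mathbb A$, and let $U_{\mathbb A}$ be the integral form of $U$. Let $\lambda\in\mathbb Z^n_{\ge0}$ be a strict partition with $\ell$ nonzero parts. Write $V^q(\lambda)$ and $V(\lambda)$ for simple modules of highest weight $\lambda$ over $U$ and $\mathfrak g$. Choose a homogeneous $0\ne v\in V^q(\lambda)_\lambda$ and put $V^1=U_{\mathbb A}v/zU_{\mathbb A}v$.

**Theorem B** (classical limit; [GJKK, Theorem 5.14]). *The space $V^1$ is a $\mathfrak g$-module with $\operatorname{ch}V^1=\operatorname{ch}V^q(\lambda)$, and*
$$V^1\cong\begin{cases}V(\lambda)\text{ or }\Pi V(\lambda)&\text{if }\ell=0,\\ V(\lambda)\oplus\Pi V(\lambda)&\text{if }\ell>0\text{ is even},\\ V(\lambda)\cong\Pi V(\lambda)&\text{if }\ell\text{ is odd.}\end{cases}$$

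In [GJKK] the first two cases are distinguished by whether a discriminant is a square. For even $\ell$ it is a square only when $\ell=0$ (see §5.3), so the two statements agree. Section 6 recovers the accompanying results: $U_{\mathbb A}/zU_{\mathbb A}\cong U(\mathfrak g)$, and the list of simple objects.

**Previous work.** The algebra $U$ is due to Olshanski [O]. The simplest proof of Theorem A that I know is the original one, which is also the one outlined in the survey [JK]. It uses a Chevalley–Serre presentation, the triangular decomposition, the classification of Clifford modules over $\mathbb F$, and the central characters of $U(\mathfrak g)$. These give Theorem B, from which Theorem A follows by a duality argument. The presentation of queer $q$-Schur superalgebras by Du and Wan [DW] offers another route, through commutation formulas for all root vectors and the semisimplicity of tensor space. Central elements of $U$ were constructed by Savage [Sa] and by Liu, Molev and Zhang [LMZ].

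**What is new.** The new ingredient is Proposition 3. It writes the first central element of [LMZ] as the anticommutator of two odd traces. This form gives a short proof of centrality and makes the eigenvalue immediate. To my knowledge, this factorization and its application to Theorem A have not appeared before.

The resulting proof of Theorem A (§§2–4) starts from Olshanski's defining relations. It needs none of the results listed above, except the spanning half of the triangular decomposition, which we prove. Theorem B follows by the same Casimir argument, using only Sergeev's cubic element, whose properties we also prove.

## 2. The defining relations

Indices $i,j,k,l$ lie in $\{\pm1,\dots,\pm n\}$, and $a,b,c,d$ lie in $\{1,\dots,n\}$. The superalgebra $U$ has generators $L_{ij}$ for $i\le j$, and $L_{ij}$ is odd exactly when $i<0<j$. Put $L_{ij}=0$ for $i>j$. The relations ([O]; [GJKK, (2.1)]) are $L_{ii}L_{-i,-i}=1$ and
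$$\begin{aligned}
\pm q^{\varphi(j,l)}L_{ij}L_{kl}-q^{\varphi(i,k)}L_{kl}L_{ij}
={}&z\,\theta(i,j,k)\,(\mathbf 1_{k<i}-\mathbf 1_{j<l})\,L_{il}L_{kj}\\
&+z\,\theta(-i,-j,k)\,(\mathbf 1_{i+k<0}\,L_{-i,l}L_{-k,j}-\mathbf 1_{j+l>0}\,L_{i,-l}L_{k,-j}).
\end{aligned}\tag{1}$$
Here $\varphi(i,j)=\delta_{|i|,|j|}\operatorname{sgn}j$ and $\theta(i,j,k)=\operatorname{sgn}(\operatorname{sgn}i+\operatorname{sgn}j+\operatorname{sgn}k)$. The first sign is minus exactly when $L_{ij}$ and $L_{kl}$ are both odd. If $i>j$ or $k>l$, both sides vanish identically.

### Matrix form

Define $n\times n$ matrices by
$$A_{ab}=L_{-a,-b},\qquad B_{ab}=L_{-a,b},\qquad D_{ab}=L_{ab}.$$
Then $A$ is lower triangular, $D$ is upper triangular, both are invertible, and $B$ has odd entries. With matrix units $\mathsf e_{ab}$, let
$$R=\sum_{a,c}q^{\delta_{ac}}\mathsf e_{ac}\otimes\mathsf e_{ca}+z\sum_{a>c}\mathsf e_{aa}\otimes\mathsf e_{cc}.$$
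This is the usual Hecke matrix of $\mathfrak{gl}_n$, and $R^{-1}=R-z$.

Write $X_1=X\otimes I$ and $X_2=I\otimes X$. All matrix products are ordinary products, without signs. The $((a,c),(d,b))$ entries of $X_1Y_2R$ and $RY_1X_2$ are, respectively,
$$q^{\delta_{bd}}X_{ab}Y_{cd}+z\mathbf 1_{b<d}X_{ad}Y_{cb}\qquad\text{and}\qquad q^{\delta_{ac}}Y_{cd}X_{ab}+z\mathbf 1_{c<a}Y_{ad}X_{cb}.$$
Substituting $(L_{ij},L_{kl})=(A_{ab},Y_{cd})$, $(D_{ab},Y_{cd})$ and $(B_{ab},B_{cd})$ in (1) therefore gives, for $Y\in\{A,B,D\}$,
$$A_1Y_2R=RY_1A_2,\qquad D_1Y_2R^{-1}=R^{-1}Y_1D_2,\tag{2}$$
$$B_1B_2R+R^{-1}B_1B_2=z(D_1D_2-A_1A_2).\tag{3}$$

### Weights

Put
$$K_a=D_{aa},\quad k_{\bar a}=-B_{aa}/z,\quad e_a=-A_{a+1,a}/z,\quad e_{\bar a}=-B_{a+1,a}/z,\quad f_a=D_{a,a+1}/z.$$
A vector has weight $\mu\in\mathbb Z^n$ if each $K_a$ acts on it by $q^{\mu_a}$. By (1), the $(a,b)$ entries of $A,B,D$ have weight $\epsilon_b-\epsilon_a$. Call them *raising* if $a>b$ and *lowering* if $a<b$. A weight vector is *singular* if all raising generators kill it. We write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of simple roots $\alpha_a=\epsilon_a-\epsilon_{a+1}$.

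By (3), on a weight space of weight $\mu$ we have
$$k_{\bar a}k_{\bar b}+k_{\bar b}k_{\bar a}=2\delta_{ab}\langle\mu_a\rangle,\qquad\text{where }\langle m\rangle=\frac{q^{2m}-q^{-2m}}{q^2-q^{-2}}.\tag{4}$$
By (2), $[e_a,f_a]=(K_aK_{a+1}^{-1}-K_a^{-1}K_{a+1})/z$. So a singular vector $v$ of weight $\lambda$ satisfies the familiar formula
$$e_af_a^rv=[r]\,[\lambda_a-\lambda_{a+1}-r+1]\,f_a^{r-1}v,\qquad[r]=(q^r-q^{-r})/z.\tag{5}$$
In particular, a maximal weight $\lambda$ of a finite-dimensional module satisfies $\lambda_1\ge\dots\ge\lambda_n$.

Call the elements $x_{ij}=L_{ij}/z$ with $i<j$ *letters*. Let $U_{\mathbb A}$ be the $\mathbb A$-algebra generated by the letters and by $K$ and $(K-1)/(q-1)$, where $K$ runs over the Laurent monomials in $K_1,\dots,K_n$.

**Lemma 1.** *Let $v$ be singular of weight $\lambda$. Then $U_{\mathbb A}v$ is spanned over $\mathbb A$ by the vectors*
$$y_1\cdots y_r\,k_{\bar a_1}\cdots k_{\bar a_s}v\qquad(y_1,\dots,y_r\text{ lowering letters},\ a_1<\dots<a_s).$$
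*Hence all weights of $Uv$ are $\le\lambda$, and $(Uv)_\lambda$ is generated from $v$ by the $k_{\bar a}$.*

*Proof.* The elements $K$ and $(K-1)/(q-1)$ act on weight vectors by scalars in $\mathbb A$. So words in the letters, applied to $v$, span $U_{\mathbb A}v$. Give $L_{ij}$ and $x_{ij}$ degree $\sqrt{j-i}$.

Label two distinct letters $x_{ij},x_{kl}$ so that either $i<k$, or $i=k$ and $j>l$. Every product on the right of (1) then has smaller degree than $L_{ij}L_{kl}$:

- The first occurs only if $i<k\le j<l$, and strict concavity of the square root applies.
- In the second, $l+i<l-k$ and $j+k<j-i$.
- In the third, $-l-i<j-i$ and $-j-k<l-k$.

Divide (1) by $z^2$. Each product on the right that contains a letter has its coefficient in $\mathbb A$. Products containing no letter occur only for $(k,l)=(-j,-i)$. They then combine into $\pm(K-K^{-1})/z$, which acts on weight vectors by scalars in $\mathbb A$.

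Thus adjacent letters can be interchanged, up to a unit of $\mathbb A$ and words of smaller degree. Only finitely many words have degree below a given bound, so we may induct on the degree. Move lowering letters to the left and raising letters to the right, and apply (4). ∎

## 3. The central element

Put $t=q^n$ and $w_a=q^{n+1-2a}$. For a matrix $Y$ over $U$, define
$$\operatorname{tr}Y=\sum_aw_aY_{aa},\qquad\operatorname{tr}'Y=\sum_aw_a^{-1}Y_{aa}.$$
A subscript indicates the tensor factor in which the trace is taken. The following properties of the quantum trace are standard; compare [RTF].

**Lemma 2.** *We have $\operatorname{tr}_2R^{\pm1}=\operatorname{tr}'_1R^{\pm1}=t^{\pm1}I$ and $\operatorname{tr}_2(R^{\pm1}Y_1R^{\mp1})=(\operatorname{tr}Y)I$.*

*Proof.* All sums below telescope, because $zw_c=qw_c-qw_{c+1}$. The matrix $\operatorname{tr}_2R$ is diagonal, with entries $qw_a+z\sum_{c<a}w_c=t$. Replacing $a$ by $n+1-a$ gives $\operatorname{tr}'_1R=tI$. For $R^{-1}=R-z$, use $z\sum_cw_c^{\pm1}=t-t^{-1}$.

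For the last identity we may take $Y=\mathsf e_{ab}$, by linearity. Multiplying out gives
$$\operatorname{tr}_2(RY_1R^{-1})=\delta_{ab}w_aI+z\mathbf 1_{b<a}\Big(q^{-1}w_b-qw_a-z\sum_{b<c<a}w_c\Big)\mathsf e_{ab}=\delta_{ab}w_aI.$$
Finally, $RY_1R^{-1}-R^{-1}Y_1R=z(Y_1R-RY_1)$ is killed by $\operatorname{tr}_2$. ∎

Define
$$Q_A=\operatorname{tr}(BA^{-1}),\qquad Q_D=\operatorname{tr}(BD^{-1}),\qquad C=\frac{Q_AQ_D+Q_DQ_A}{2z^2}.$$

**Proposition 3.** *The even element $C$ is central in $U$. If $\lambda$ is a maximal weight of a weight module $M$, then $C$ acts on $M_\lambda$ by*
$$c(\lambda)=\langle\lambda_1\rangle+\dots+\langle\lambda_n\rangle.$$

*Proof.* Relations (2) and (3), the equation $R-R^{-1}=z$, and Lemma 2 are together preserved by the substitution
$$(A,D,R,z,t)\longmapsto(D,A,R^{-1},-z,t^{-1}).$$
We refer to this as *symmetry*.

*Step 1: $Q_A$ and $Q_D$ commute with the entries of $A$ and $D$.* Put $N=BA^{-1}$. By (2),
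$$A_1N_2A_1^{-1}=(A_1B_2R)(A_1A_2R)^{-1}=(RB_1A_2)(RA_1A_2)^{-1}=RN_1R^{-1}.$$
In the same way, $D_1N_2D_1^{-1}=R^{-1}N_1R$. Applying $\operatorname{tr}_2$ gives $AQ_AA^{-1}=DQ_AD^{-1}=Q_AI$. Symmetry gives the claim for $Q_D$.

*Step 2: the anticommutators with $B$.* Multiply (3) by $R$ on the left and by $A_2^{-1}$ on the right. By (2) we have $Y_2RA_2^{-1}=A_1^{-1}RY_1$ and $RD_1D_2=D_1D_2R$, so the result is
$$RN_1RB_1+B_1N_2=z(D_1A_1^{-1}RD_1-RA_1).$$
Apply $\operatorname{tr}_2$. Since $R=R^{-1}+z$, Lemma 2 gives $\operatorname{tr}_2(RN_1R)=Q_AI+ztN$. We obtain the first identity below, and the second follows by symmetry:
$$\begin{aligned}Q_AB+BQ_A&=-zt\,(BA^{-1}B+A-DA^{-1}D),\\ Q_DB+BQ_D&=zt^{-1}(BD^{-1}B+D-AD^{-1}A).\end{aligned}\tag{6}$$

*Step 3: centrality.* Let $\partial_A,\partial_D$ be the supercommutators with $Q_A,Q_D$. They are odd derivations that kill $A$ and $D$, and
$$2z^2[C,\,\cdot\,]=\partial_A\partial_D+\partial_D\partial_A.$$
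By (6),
$$\begin{aligned}\partial_A\partial_DB&=zt^{-1}\big((\partial_AB)D^{-1}B-BD^{-1}(\partial_AB)\big)\\
&=-z^2\Big(B(A^{-1}BD^{-1}-D^{-1}BA^{-1})B+(AD^{-1}-DA^{-1})B+B(A^{-1}D-D^{-1}A)\Big).\end{aligned}$$
Symmetry changes the sign of this expression, so $\partial_D\partial_AB=-\partial_A\partial_DB$. Hence $C$ commutes with all generators.

*Step 4: the eigenvalue.* By (2), $B_2R^{-1}D_2^{-1}=D_1^{-1}R^{-1}B_1$. Applying $\operatorname{tr}'_1\operatorname{tr}_2$ gives $Q_D=\operatorname{tr}'(D^{-1}B)$. Therefore
$$Q_A=\sum_{a\le b}w_aB_{ab}(A^{-1})_{ba},\qquad Q_D=\sum_{a\le b}w_a^{-1}(D^{-1})_{ab}B_{ba}.$$
For $a<b$, the right-hand factors have positive weight $\epsilon_a-\epsilon_b$ and so kill $M_\lambda$. Thus, on $M_\lambda$,
$$Q_A=-z\sum_a(w_aq^{\lambda_a})\,k_{\bar a},\qquad Q_D=-z\sum_a(w_aq^{\lambda_a})^{-1}k_{\bar a}.$$
Now (4) shows that $C$ acts by $\sum_a\langle\lambda_a\rangle$. ∎

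*Remark.* Multiplying the first line of (6) by $D^{-1}$ and taking the trace shows that $C$ is proportional to $\operatorname{tr}(BA^{-1}BD^{-1}+AD^{-1}-DA^{-1})$. Up to a scalar, this is the first central element of [LMZ, §4]. Step 2 is modelled on the differential calculus on $GL_q(n)$, where the quantum trace of the Maurer–Cartan form generates the differential; see [SWZ, FP].

## 4. Proof of Theorem A

**Lemma 4.** *Let $M\ne0$ be a finite-dimensional weight module. Suppose that $\lambda$ is a maximal weight of every nonzero subquotient of $M$, and that $k_{\bar a}M_\lambda=0$ whenever $\lambda_a=0$. Then $M_\lambda$ is a direct sum of simple modules $S_1,\dots,S_r$ for the operators $k_{\bar a}$. Moreover $M=US_1\oplus\dots\oplus US_r$, and each $US_j$ is simple.*

*Proof.* The first claim is Maschke's argument. Let $p$ be an even projection of $M_\lambda$ onto a graded subspace stable under the $k_{\bar a}$. By (4), conjugations by the $k_{\bar a}$ with $\lambda_a\ne0$ are commuting involutions of $\operatorname{End}M_\lambda$. Average $p$ over the finite group they generate. The result is a projection onto the same subspace that commutes with every $k_{\bar a}$.

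By Lemma 1, $(US_j)_\lambda=S_j$. A nonzero submodule of $US_j$ has $\lambda$ as a weight, so it contains $S_j$. Thus $US_j$ is simple. The modules $M/\sum_jUS_j$ and $US_j\cap\sum_{i\ne j}US_i$ do not have $\lambda$ as a weight, so they vanish. ∎

*Proof of Theorem A.* We may assume that $M\in\mathcal O_q^{\ge0}$ is indecomposable. Since $C$ is even and central, its minimal polynomial on $M$ is a power of an irreducible polynomial. It therefore has at most one root in $\mathbb F$.

Let $\mu$ be a maximal weight of a nonzero subquotient of $M$. Then $\mu$ is a partition, and $c(\mu)$ is that root by Proposition 3. But $c(\mu)$ determines $\mu$: for $m>0$, the coefficient of $q^{2m}$ in
$$(q^2-q^{-2})\,c(\mu)=\sum_a(q^{2\mu_a}-q^{-2\mu_a})$$
is the number of parts equal to $m$. So $\mu$ is the same for all nonzero subquotients, and Lemma 4 applies. ∎

## 5. Proof of Theorem B

### 5.1. Specialization

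In [GJKK], the only letters used to generate $U_{\mathbb A}$ are those in positions $(a,b)$ of $A,B,D$ with $|a-b|\le1$. This gives the same algebra as ours, because (2) contains the relations
$$[D_{bd},Y_{ab}]=zY_{ad}K_b\quad(a<b<d),\qquad[A_{ab},Y_{bd}]=zY_{ad}K_b^{-1}\quad(a>b>d).$$

The Lie superalgebra $\mathfrak g$ has the basis
$$E_{ab}=\begin{pmatrix}\mathsf e_{ab}&0\\0&\mathsf e_{ab}\end{pmatrix},\qquad F_{ab}=\begin{pmatrix}0&\mathsf e_{ab}\\\mathsf e_{ab}&0\end{pmatrix}.$$
Its superbrackets are, for $Z\in\{E,F\}$,
$$[E_{ab},Z_{cd}]=\delta_{bc}Z_{ad}-\delta_{ad}Z_{cb},\qquad[F_{ab},F_{cd}]=\delta_{bc}E_{ad}+\delta_{ad}E_{cb}.\tag{7}$$

The matrices $\mathcal E=(D-A)/z$ and $\mathcal F=-B/z$ have entries in $U_{\mathbb A}$. For $Y\in\{\mathcal E,\mathcal F\}$, relations (2) and (3) give
$$\mathcal E_1Y_2R-RY_1\mathcal E_2=D_1Y_2-Y_1D_2,\qquad\mathcal F_1\mathcal F_2R+R^{-1}\mathcal F_1\mathcal F_2=\mathcal E_1D_2+A_1\mathcal E_2.$$
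Modulo $z$, the matrices $A,D$ become $I$ and $R$ becomes the flip. These identities then become (7) for the transposes of $\mathcal E,\mathcal F$. We obtain a homomorphism
$$\psi:U(\mathfrak g)\to U_{\mathbb A}/zU_{\mathbb A},\qquad E_{ab}\mapsto\mathcal E_{ba},\quad F_{ab}\mapsto\mathcal F_{ba}.$$
It is surjective: for $K=\prod_a K_a^{h_a}$ we have $K\equiv1$ and $(K-1)/(q-1)\equiv\sum_a h_a\mathcal E_{aa}$.

### 5.2. Sergeev's cubic element

Regard $E$ and $F$ as $n\times n$ matrices over $U(\mathfrak g)$. Following [Se1], put
$$X=E^2-F^2,\qquad Y=EF-FE,\qquad\Omega=\sum_a(EX+FY)_{aa}.$$

**Lemma 5.** *The element $\Omega$ is central. On a weight space of maximal weight $\mu$, it acts by $\sum_a\mu_a^3-(\sum_a\mu_a)^2$.*

*Proof.* Fix $a,b$, and put $\mathsf e=\mathsf e_{ba}$ and $\partial=[F_{ab},\cdot\,]$. By (7), $[E_{ab},Z]=\mathsf eZ-Z\mathsf e$ for every polynomial $Z$ in $E,F$. Also $\partial E=\mathsf eF-F\mathsf e$ and $\partial F=\mathsf eE+E\mathsf e$. The Leibniz rule gives
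$$\partial X=-\mathsf eY-Y\mathsf e,\qquad\partial Y=X\mathsf e-\mathsf eX,$$
$$\partial(EX+FY)=\mathsf e(FX+EY)-(FX+EY)\mathsf e.$$
Taking ordinary traces proves centrality.

Let $u$ have maximal weight $\mu$. The entries of $E,F,X,Y$ above the diagonal kill $u$. For $a<b$ we have
$$[E_{ab},X_{ba}]+[F_{ab},Y_{ba}]=0,\qquad [E_{ab},F_{ba}]-[F_{ab},E_{ba}]=0.$$
The second identity gives $Y_{aa}u=0$, and the first then gives $(EX+FY)_{aa}u=\mu_aX_{aa}u$. By (7),
$$X_{aa}u=\Big(\mu_a^2-\mu_a-2\sum_{b>a}\mu_b\Big)u.$$
Summing over $a$ gives the eigenvalue. ∎

### 5.3. The limit module

Put $T=V^q(\lambda)_\lambda$. By Lemma 1 and the simplicity of $V^q(\lambda)$, the space $T$ is a simple module for the $k_{\bar a}$, and every singular vector of weight $<\lambda$ is zero. For $a>\ell$, the kernel of $k_{\bar a}$ on $T$ is a nonzero submodule by (4). Hence $k_{\bar a}T=0$ for $a>\ell$.

*Step 1: the character.* By Lemma 1, $U_{\mathbb A}v$ is a direct sum of finitely generated weight spaces. They are torsion-free, hence free over $\mathbb A$, and they span the weight spaces of $V^q(\lambda)$. So $\operatorname{ch}V^1=\operatorname{ch}V^q(\lambda)$. Through $\psi$, the space $V^1$ is a $\mathfrak g$-module generated by the image $\bar v$ of $v$.

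*Step 2: finite dimension.* This step follows [GJKK, Propositions 1.9 and 4.4]. Relations (2) and (3) contain
$$[e_a,e_{\bar a}]=0,\qquad e_{\bar a}^2=-\frac{z}{q+q^{-1}}e_a^2,\qquad[e_{\bar a},f_a]=K_{a+1}k_{\bar a}-K_ak_{\overline{a+1}}.\tag{8}$$
A vector with weight in $\lambda-\mathbb Z\alpha_a$ is singular as soon as $e_a$ and $e_{\bar a}$ kill it, since all weights are $\le\lambda$.

Let $m=\lambda_a-\lambda_{a+1}$ and $u=f_a^{m+1}v$. By (5), $e_au=0$. By (8), $e_{\bar a}u$ is singular of weight $\lambda-m\alpha_a$, so it is zero if $m>0$. If $m=0$, then $a>\ell$, and the last relation in (8) again gives $e_{\bar a}u=0$. Thus $u$ is singular, and so $u=0$.

The relations $f_a^{\lambda_a-\lambda_{a+1}+1}\bar v=0$ make the highest weight module $U(\mathfrak{gl}_n)\bar v$ finite-dimensional. By the Poincaré–Birkhoff–Witt (PBW) theorem, $U(\mathfrak g)$ is a finitely generated right $U(\mathfrak{gl}_n)$-module. Hence $\dim V^1<\infty$.

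*Step 3: semisimplicity.* Let $\mu$ be a maximal weight of a nonzero subquotient of $V^1$. It is dominant and $\mu\le\lambda$, so $\mu_n\ge\lambda_n\ge0$ and $\sum\mu_a=\sum\lambda_a$. Since $\bar v$ generates $V^1$, the element $\Omega$ acts on $V^1$ by a scalar. Lemma 5 therefore gives $\sum\mu_a^3=\sum\lambda_a^3$.

If $\mu\ne\lambda$, strict convexity of $x^3$ on $[0,\infty)$ gives the contradiction
$$\sum_a(\lambda_a^3-\mu_a^3)>3\sum_a\mu_a^2(\lambda_a-\mu_a)\ge0.$$
The last inequality holds because $\lambda-\mu$ is a sum of simple roots and $\mu_1^2\ge\dots\ge\mu_n^2$.

So $\mu=\lambda$. Lemma 4 holds for $U(\mathfrak g)$ by the same proof, with $k_{\bar a}=F_{aa}$ and PBW in place of Lemma 1. Thus $V^1$ is a direct sum of simple modules of highest weight $\lambda$, one for each simple Clifford summand of $V^1_\lambda$.

*Step 4: counting the summands.* If $\ell=0$, then $\dim T=1$ and we are done. Let $\ell>0$ and put $\omega=k_{\bar1}\cdots k_{\bar\ell}$. We use two textbook results.

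- Consider the Clifford algebra of a nondegenerate form of rank $\ell$. Its even part has dimension $2^{\ell-1}$. For odd $\ell$ it is central simple. For even $\ell$, if $\omega^2$ is not a square, it is central simple over the quadratic field generated by $\omega$ [La, Chapter V].
- Every central simple algebra over a finite extension of $\mathbb C(q)$ is a matrix algebra (Tsen's theorem [GS, §6.2]).

Here $\omega^2=\pm\prod_{a\le\ell}\langle\lambda_a\rangle$, which is the discriminant of [GJKK] up to sign. If $\ell\ge2$, then $\lambda_1\ge2$, and this product has a simple zero at a primitive $4\lambda_1$-th root of unity. So it is not a square. Since $T_{\bar0}$ is a simple module for the even Clifford algebra, the two results give
$$\dim_{\mathbb C}(V^1_\lambda)_{\bar0}=\dim_{\mathbb F}T_{\bar0}=2^{\lfloor\ell/2\rfloor}.$$

Over $\mathbb C$, the simple graded Clifford module $S$ is unique up to $\Pi$, and $\dim S_{\bar0}=2^{\lfloor(\ell-1)/2\rfloor}$. For odd $\ell$ we have $S\cong\Pi S$, and so $V^1_\lambda\cong S\cong\Pi S$.

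For even $\ell$, the space $V^1_\lambda$ has two simple summands. The element $\omega$ acts on $S_{\bar0}$ and $(\Pi S)_{\bar0}$ by opposite nonzero scalars. It has trace zero on $T_{\bar0}$, which is a vector space over the quadratic field $\mathbb F(\omega)$. Hence it has trace zero on $(V^1_\lambda)_{\bar0}$, which forces $V^1_\lambda\cong S\oplus\Pi S$.

A simple highest weight module is determined by its highest weight space, so Theorem B follows. ∎

## 6. Complements

Theorems A and B do not depend on this section. Here we use Olshanski's coproduct $\Delta(L_{ij})=\sum_kL_{ik}\otimes L_{kj}$ and his vector representation $\mathbb F^{n|n}$ [O]. The latter has weights $\epsilon_a$, and $\mathcal E_{ba},\mathcal F_{ba}$ act on it by the matrices $E_{ab},F_{ab}$. For $Y\in\{\mathcal E,\mathcal F\}$ the coproduct reads
$$\Delta(Y_{ab})=\sum_c(Y_{ac}\otimes D_{cb}+A_{ac}\otimes Y_{cb}).\tag{9}$$
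So $(\mathbb A^{n|n})^{\otimes r}$ is $U_{\mathbb A}$-stable, and it reduces modulo $z$ to the $\mathfrak g$-module $(\mathbb C^{n|n})^{\otimes r}$.

**Proposition 6** ([GJKK, Theorem 5.16]). *The map $\psi:U(\mathfrak g)\to U_{\mathbb A}/zU_{\mathbb A}$ is an isomorphism.*

*Proof.* An element $u\in\ker\psi$ kills all tensor powers of $\mathbb C^{n|n}$. It therefore kills all tensor powers of $W=\mathbb C^{n|n}\oplus\mathbb C$, where $\mathbb C$ is the trivial module. Suppose $u\ne0$ has PBW degree $r$. Its image in $(\operatorname{End}W/\mathbb C1)^{\otimes r}$ is the supersymmetrization of its leading symbol. This is nonzero because $\mathfrak g$ embeds in $\operatorname{End}W/\mathbb C1$, a contradiction. ∎

**Proposition 7** ([GJKK, Proposition 6.2]). *The category $\mathcal O_q^{\ge0}$ is closed under tensor products. Up to $\Pi$, its simple objects are exactly the $V^q(\lambda)$ with $\lambda$ a strict partition.*

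*Proof.* Let $M,N\in\mathcal O_q^{\ge0}$ and $\mu_a=\nu_a=0$. Apply (9) for $k_{\bar a}=\mathcal F_{aa}$ to $M_\mu\otimes N_\nu$. The terms with $c\ne a$ vanish because $\mu+\epsilon_c-\epsilon_a$ is not a weight of $M$. The terms with $c=a$ vanish by the definition of the category. This proves the first claim.

Let $\lambda$ be a maximal weight of a simple object $M$. It is a partition. If $\lambda_a=\lambda_{a+1}$, then $f_aM_\lambda=0$ by (5) and finite dimensionality. By (8), the anticommuting operators $k_{\bar a}$ and $k_{\overline{a+1}}$ then agree on $M_\lambda$, so $\lambda_a=0$ by (4). Hence $\lambda$ is strict.

Conversely, let $\lambda$ be a strict partition of $r$ with at most $n$ parts. Sergeev [Se2] showed that $V(\lambda)$ occurs in $(\mathbb C^{n|n})^{\otimes r}$, up to $\Pi$. This module has the same character as $(\mathbb F^{n|n})^{\otimes r}\in\mathcal O_q^{\ge0}$. By Theorem B and the linear independence of the characters $\operatorname{ch}V(\mu)$, the latter module has a simple constituent of highest weight $\lambda$.

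Such a module is unique up to $\Pi$. Indeed, its highest weight space is a simple Clifford module, which is unique up to $\Pi$. If two such modules have isomorphic highest weight spaces, then by Lemma 1 the graph of that isomorphism generates a submodule of their direct sum that projects isomorphically onto both. ∎
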